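# Erdős's conjecture on periodic Dirichlet series: the least counterexample and the number of exceptional periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős conjectured that $\sum f(n)/n\ne0$ whenever $f$ has period $q$, vanishes at the multiples of $q$, and equals $\pm1$ elsewhere. We disprove the conjecture by an example of period $11025=105^2$, which can be checked by hand. We also prove that the conjecture is true whenever $q$ is not an odd square, and deduce that $11025$ is the least period for which it fails. Finally, we show that it fails for $\sqrt x\,(\log x)^{-\lambda+o(1)}$ periods $q\le x$, where $\lambda=0.4191\ldots$.

## 1. Introduction

For a function $f$ of period $q$, the series $L(s,f)=\sum_{n\ge1}f(n)n^{-s}$ continues meromorphically to $\mathbb C$. Its only possible pole is a simple pole at $s=1$, whose residue is the mean of $f$. The series $\sum f(n)/n$ converges exactly when this mean is zero, and then its sum is $L(1,f)$.

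An *Erdős function* modulo $q>1$ is a function of period $q$ with $f(n)=0$ if $q\mid n$ and $f(n)=\pm1$ otherwise. The following conjecture was recorded by Livingston [7] in 1965.

**Conjecture (Erdős).** If $f$ is an Erdős function, then $\sum_{n\ge1}f(n)/n\neq0$ whenever the series converges.

Call $q$ *exceptional* if the conjecture fails for some Erdős function modulo $q$. Let $E(x)$ be the number of exceptional $q\le x$.

### Previous results

For even $q$ the series never converges. The conjecture was proved

- for prime $q$, by Baker, Birch and Wirsing [1];
- for $q<2\varphi(q)+1$, by Okada [10];
- for $q\equiv3\pmod4$, by Murty and Saradha [9];
- for at least $82\%$ of the integers $q\equiv1\pmod4$, by Chatterjee and Murty [4];
- for $q=pN$, where $N\equiv3\pmod4$ is squarefree and the prime $p$ is large in terms of $N$, by Bharadwaj [2].

Pathak [12] proved that it holds for almost all Erdős functions. Tengely found a function of period $36$ with $L(1,f)=0$ that takes the values $\pm1$ everywhere, so it is not an Erdős function; see [2], where the example is explained by means of Dirichlet polynomials. To my knowledge, no exceptional $q$ was known, and neither was the bound $E(x)=o(x)$.

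### New results

**Theorem 1.** *Erdős's conjecture is false. The least exceptional period is $11025=3^2\,5^2\,7^2$.*

**Theorem 2.** *Let $q$ be exceptional.*

*(a) $q$ is an odd perfect square.*

*(b) If $q=q_0q_1$ with $(q_0,q_1)=1$ and $q_1>1$, then*
$$\frac{q_1}{\varphi(q_1)}-1\ \ge\ \frac1{q_0}\prod_{p\mid q_0}\frac{p-1}{p+1}.$$

Part (a) proves the conjecture for all $q$ outside a set of density zero, including all squarefree $q$ and all $q\equiv3\pmod4$. The case $q_0=1$ of (b) is Okada's bound.

**Theorem 3.** *As $x\to\infty$,*
$$E(x)=\frac{\sqrt x}{(\log x)^{\lambda+o(1)}},$$
*where $\lambda=0.4191\ldots$ is the constant in (W) below.*

In particular there are infinitely many exceptional periods, although the conjecture holds for almost all odd squares. We do not obtain a criterion that decides every individual square.

### Results used

The verification of the counterexample is elementary. Elsewhere we use two published theorems, besides textbook facts about primes. Let $M(r)$ be the set of positive integers all of whose prime factors divide $r$.

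**(O)** (Part of Okada's criterion [10]; in this form, Chatterjee and Murty [3, Theorem 3].) *If $f$ is rational-valued, has period $q$ and mean zero, and $L(1,f)=0$, then*
$$\sum_{m\in M(q)}\frac{f(am)}m=0\qquad\text{whenever }(a,q)=1.$$

**(W)** (Weingartner [14, Theorem 3], with $\theta(n)=n^2+1$.) *Let $\mathcal B$ be the set of integers $p_1^{\alpha_1}\cdots p_k^{\alpha_k}$, where $p_1<\dots<p_k$, such that*
$$p_{j+1}\le(p_1^{\alpha_1}\cdots p_j^{\alpha_j})^2+1\qquad(0\le j<k).$$
*Its counting function satisfies $B(N)\sim cN(\log N)^{-\lambda}$, where $c>0$ and $\lambda=0.4191\ldots$.*

Throughout, $p$ and $\ell$ denote primes.

## 2. The counterexample

Fix $q$. Every $n\ge1$ is uniquely of the form $mq/d$ with $d\mid q$ and $(m,d)=1$: write $n/q=m/d$ in lowest terms. Hence a function $f$ of period $q$ is the same thing as a family of *components*
$$f_d:(\mathbb Z/d\mathbb Z)^\times\to\mathbb C,\qquad f_d(m)=f(mq/d)\qquad(d\mid q).$$
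It is an Erdős function exactly when $f_1=0$ and every other component takes only the values $\pm1$. For $\Re s>1$,
$$q^sL(s,f)=\sum_{d\mid q}d^s\sum_{(m,d)=1}\frac{f_d(m)}{m^s}.$$

For odd squarefree $k$, let $\chi_k(m)=\left(\frac mk\right)$ be the Jacobi symbol, with $\chi_1=1$. If $k\mid d$, a term $c\chi_k$ in $f_d$ contributes to $q^sL(s,f)$ the amount
$$c\,d^s\prod_{p\mid d}\bigl(1-\chi_k(p)p^{-s}\bigr)\,L(s,\chi_k).\tag{1}$$

Define a function $u$ on the units modulo $15$, and functions $v,w$ on the units modulo $21$, as follows. All three take only the values $\pm1$.

| | $m\equiv1\pmod3$ | $m\equiv2\pmod3$ | expansion in characters |
|---|---|---|---|
| $u(m)$ | $1$ | $\chi_5(m)$ | $\frac12(1+\chi_3+\chi_5-\chi_{15})$ |
| $v(m)$ | $1$ | $-\chi_7(m)$ | $\frac12(1+\chi_3-\chi_7+\chi_{21})$ |
| $w(m)$ | $\chi_7(m)$ | $1$ | $\frac12(1-\chi_3+\chi_7+\chi_{21})$ |

Now let $q=11025$, which has $27$ divisors, and put
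$$
\begin{aligned}
&f_1=0, && f_3=f_9=1, && f_5=-\chi_5, && f_{25}=\chi_5,\\
&f_7=f_{49}=\chi_7, && f_{15}=-\chi_{15}, && f_{45}=u, && f_{75}=-u,\\
&f_{21}=-w, && f_{63}=-v, && f_{105}=v, && f_{441}=\chi_3,\\
&f_{147}=f_{225}=-\chi_3,\quad && f_{175}=f_{11025}=\chi_{35}.\quad
\end{aligned}
$$
The remaining nine divisors are $35,245,315,525,735,1225,1575,2205,3675$. For these put $f_d=-\chi_{35}$. This defines an Erdős function $f$.

**Proposition 4.** *For this function, $\sum_{n\ge1}f(n)/n=0$.*

*Proof.* Write $x=3^s$, $y=5^s$, $z=7^s$. The character values we need are
$$\chi_3(5)=\chi_5(3)=\chi_7(3)=\chi_7(5)=-1,\qquad \chi_3(7)=\chi_{21}(5)=\chi_{35}(3)=1.$$
Collecting the contributions (1) gives
$$q^sL(s,f)=P_1\,\zeta(s)+\sum_{k\in\{3,5,7,15,21,35\}}P_k\,L(s,\chi_k),$$
where
$$
\begin{aligned}
P_1&=(x-1)\left[1+x+\tfrac12(x-y)(y-1)+\tfrac12(z-1)(y-x-2)\right],\\
P_3&=x\left[\tfrac12(x-y)(y+1)-xy(y+1)+\tfrac12(z-1)(y-x+2)+(x-1)z(z-1)\right],\\
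P_5&=y\left[y-1+\tfrac12(x+1)(x-y)\right],\\
P_7&=z\left[1+z+\tfrac12(x+1)(x-y-2)\right],\\
P_{15}&=\tfrac12xy\,(y-x-2),\\
P_{21}&=\tfrac12xz\,(y-x-2),\\
P_{35}&=yz\left[-x^2(1+y)(1+z)+(x-1)+2y+2x(x-1)yz\right].
\end{aligned}
$$
In $P_{35}$, the first term assigns $-\chi_{35}$ to all twelve divisors that are multiples of $35$. The other three terms correct this for $d=105$, $175$ and $11025$.

At $s=1$ we have $(x,y,z)=(3,5,7)$. Then $P_{15}=P_{21}=0$, and the brackets in $P_3,P_5,P_7,P_{35}$ equal, respectively,
$$-6-90+12+84,\qquad4-4,\qquad8-8,\qquad-432+2+10+420.$$
All four are zero. Finally, $P_1$ factors as
$$P_1=\tfrac12\,(3^s-1)\,(5^s-3^s-2)\,(7^s-5^s-2),$$
so it has a double zero at $s=1$.

The pole of $\zeta$ is simple, and the other six $L$-functions are entire. Hence $L(s,f)$ is regular at $s=1$ and vanishes there. So the series converges and its sum is $0$. ∎

## 3. Obstructions

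The idea is to study the equations in (O) over $\mathbb Z$, and then to reduce modulo $2$.

### 3.1 The lattice of integer solutions

Fix a factorization $q=q_0q_1$ with $(q_0,q_1)=1$. Let $\Lambda$ be the group of functions $\mathbb Z/q\mathbb Z\to\mathbb Z$, and let $\delta_n\in\Lambda$ be the indicator of the class $n$. Put
$$\Theta f(a)=\sum_{m\in M(q_0)}\frac{f(am)}m,\qquad K=\{f\in\Lambda:\ \Theta f(a)=0\text{ whenever }(a,q_0)=1\}.$$

For $r\mid q_0$ and an integer-valued function $g$ of period $q/r$, define $D_rg\in\Lambda$ by
$$D_rg(n)=g(n)-r\,g(n/r),$$
where the second term is omitted if $r\nmid n$. Then
$$L(s,D_rg)=(1-r^{1-s})L(s,g),\qquad\text{so}\qquad L(1,D_rg)=\operatorname{mean}(g)\,\log r.\tag{2}$$

Moreover $D_rg\in K$. Indeed, if $(a,q_0)=1$, then $r\mid am$ exactly when $r\mid m$. Substituting $m=rm'$ shows that the two terms of $D_rg$ cancel in $\Theta(D_rg)(a)$.

Let $R\subseteq K$ be the subgroup generated by the functions $D_pg$, where $p\mid q_0$ is prime and $g$ is integer-valued of period $q/p$.

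For $p^e\,\|\,q_0$, call a class $n$ *bad at $p$* if its least non-negative residue modulo $p^e$ is at least $p^e-p^{e-1}$. Let $S$ be the set of classes modulo $q$ that are bad at no prime dividing $q_0$. Then $|S|=\varphi(q_0)q_1$, and $S$ contains every multiple of $q_0$. Let $\Lambda_S\subseteq\Lambda$ consist of the functions supported on $S$.

**Lemma 5.** *We have $K=R$ and $\Lambda=K\oplus\Lambda_S$.*

This is a variant of Kubert's theorem [6] that the universal ordinary distribution is free. The choice of $S$ follows Anderson; see [11].

*Proof.* We first show that $\delta_n\in R+\Lambda_S$ for every $n$. We use induction on the additive order of $n$ and, for a given order, on the number of primes at which $n$ is bad.

There is nothing to prove if $n\in S$. Suppose $n$ is bad at $p$, where $p^e\,\|\,q_0$. Taking $g$ to be the indicator of $n$ modulo $q/p$ gives
$$D_pg=\sum_{j=0}^{p-1}\delta_{n+jq/p}-p\,\delta_{pn}\in R.\tag{3}$$
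Since $p^e\nmid n$, the order of $n$ is divisible by $p$. So $pn$ has smaller order than $n$, and each $n+jq/p$ lies in the subgroup generated by $n$.

The $p$ classes $n+jq/p$ agree modulo $q/p^e$. Modulo $p^e$ they are the $p$ lifts of $n\bmod p^{e-1}$, so only $n$ itself is bad at $p$. The induction hypothesis therefore applies to every term of (3) other than $\delta_n$. This proves that $\Lambda=R+\Lambda_S$.

Now consider the homomorphism
$$\rho:\Lambda\to\mathbb R^{\varphi(q_0)q_1},\qquad\rho(f)=(\Theta f(a))_{a\bmod q,\ (a,q_0)=1},$$
whose kernel is $K$. The vectors $\rho(\delta_a)$ with $(a,q_0)=1$ form the standard basis. Thus $\rho(\Lambda_S)=\rho(\Lambda)$ spans a space of dimension $|S|$. It follows that the vectors $\rho(\delta_n)$, $n\in S$, are linearly independent, so $K\cap\Lambda_S=0$. Together with $R\subseteq K$ and $\Lambda=R+\Lambda_S$, this proves both assertions. ∎

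### 3.2 Proof of Theorem 2(a)

Let $f$ be an Erdős function modulo $q$ with $\sum f(n)/n=0$. Its $q-1$ nonzero values sum to zero, so $q$ is odd.

Take $q_0=q$. By (O), $f\in K$. The function $D_q1$ also lies in $K$. It equals the even number $1-q$ at the multiples of $q$, and equals $1$ elsewhere. Hence
$$h=\tfrac12\,(D_q1-f)$$
is integer-valued, and so $h\in K$.

By Lemma 5, $h=\sum_{p\mid q}D_pg_p$, where each $g_p$ is integer-valued of period $q/p$. Applying (2) to both expressions for $h$ gives
$$\tfrac12\log q=L(1,h)=\sum_{p\mid q}\operatorname{mean}(g_p)\log p.$$
Logarithms of primes are linearly independent over $\mathbb Q$. So if $p^e\,\|\,q$, then $e/2=\operatorname{mean}(g_p)$. The denominator of this mean divides the odd number $q/p$. Hence $e$ is even. ∎

*Remark.* The proof uses only that $f$ is integer-valued, even at the multiples of $q$ and odd elsewhere. For this larger class the result is exact. If $q=n^2$ is odd, the coefficients of $(1-n^{1-s})^2\zeta(s)$ have these parities, and this function vanishes at $s=1$.

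### 3.3 Proof of Theorem 2(b)

Let $f$ be as above. Let $q=q_0q_1$ be the given factorization, and define $\Theta$, $K$ and $S$ with respect to it. Let $F$ be the restriction of $\Theta f$ to $G=(\mathbb Z/q\mathbb Z)^\times$, and write $\|F\|$ for its supremum norm.

*Step 1: an upper bound for $\|F\|$.* For $a\in G$, statement (O) reads $\sum_{m\in M(q_1)}\Theta f(am)/m=0$. We have $|\Theta f|\le q_0/\varphi(q_0)$ everywhere. Isolating the term $m=1$ gives
$$\|F\|\le\frac{q_0}{\varphi(q_0)}\left(\frac{q_1}{\varphi(q_1)}-1\right).\tag{4}$$

*Step 2: $F$ is not identically zero.* Let $\kappa$ be the indicator of the integers coprime to $q_1$. Let $\sigma$ be the indicator of the multiples of $q_0$ that are coprime to $q_1$.

Suppose $F=0$. Since $\Theta(\kappa f)=\kappa\,\Theta f$, we get $\kappa f\in K$. We also have $D_{q_0}\kappa=\kappa-q_0\sigma\in K$. Because $q_1>1$, the function $f$ takes odd values on the support of $\kappa$. Therefore
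$$\sigma\equiv\kappa f-D_{q_0}\kappa\pmod{2\Lambda}.$$
By Lemma 5, $\sigma\in K+2\Lambda=K\oplus2\Lambda_S$. But $\sigma\in\Lambda_S$, so $\sigma\in2\Lambda_S$. This is impossible, since $\sigma(q_0)=1$.

*Step 3: a lower bound for $\|F\|$.* Define commuting operators on functions modulo $q$ by $U_mg(n)=g(mn)$. Then
$$\Theta=\prod_{p\mid q_0}\ \sum_{j\ge0}p^{-j}U_p^{\,j}.$$
For $p^e\,\|\,q_0$, choose $t_p\in G$ with $t_p\equiv1\pmod{p^e}$ and $t_p\equiv p\pmod{q/p^e}$. Then $p^j\equiv t_pp^{j-1}\pmod q$ for $j>e$. Consequently
$$\Bigl(1-\frac{U_{t_p}}p\Bigr)\sum_{j\ge0}p^{-j}U_p^{\,j}=1+\sum_{j=1}^ep^{-j}\bigl(U_p^{\,j}-U_{t_p}U_p^{\,j-1}\bigr).$$
It follows that the function $H=\prod_{p\mid q_0}(1-U_{t_p}/p)\,F$ on $G$ takes values in $q_0^{-1}\mathbb Z$.

Each $U_{t_p}$ is an isometry on functions on $G$, so each $1-U_{t_p}/p$ is injective. By Step 2, $H\ne0$. Hence
$$\frac1{q_0}\le\|H\|\le\|F\|\prod_{p\mid q_0}\Bigl(1+\frac1p\Bigr).$$
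Combining this with (4) proves (b). ∎

### 3.4 Proof of Theorem 1

By Proposition 4, $11025$ is exceptional. Conversely, let $q$ be exceptional. Theorem 2, with $q_0=1$, shows that $q$ is an odd square and $q/\varphi(q)\ge2$. An odd $q$ with at most two distinct prime factors has $q/\varphi(q)\le\frac32\cdot\frac54<2$. Hence $q\ge(3\cdot5\cdot7)^2$. ∎

## 4. Constructing further exceptional periods

Given a sign $\varepsilon(p)=\pm1$ for each prime $p\mid q$, put
$$\varphi_\varepsilon(d)=d\prod_{p\mid d}\Bigl(1-\frac{\varepsilon(p)}p\Bigr),\qquad\Sigma_\varepsilon(q)=\Bigl\{\sum_{d\mid q}a_d\,\varphi_\varepsilon(d):\ a_d=\pm1\Bigr\}.$$

**Lemma 6.** *Let $q$ be exceptional, let $\ell\nmid q$ be an odd prime, and let $\varepsilon(p)=\chi_\ell(p)$ for $p\mid q$. If $\Sigma_\varepsilon(q)$ contains $1$ and $\ell$, then $q\ell^{2\alpha}$ is exceptional for every $\alpha\ge1$.*

*Proof.* Let $f$ be a counterexample modulo $q$. Choose signs $a_d,b_d$ with
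$$\sum_{d\mid q}a_d\varphi_\varepsilon(d)=\ell,\qquad\sum_{d\mid q}b_d\varphi_\varepsilon(d)=1.$$
Define an Erdős function $g$ modulo $Q=q\ell^{2\alpha}$ by its components:
$$g_d=f_d,\qquad g_{d\ell^{2i-1}}=a_d\chi_\ell,\qquad g_{d\ell^{2i}}=-b_d\chi_\ell\qquad(d\mid q,\ 1\le i\le\alpha).$$
By (1), $Q^sL(s,g)=q^sL(s,f)+P(s)L(s,\chi_\ell)$, where $P$ is entire and
$$P(1)=\sum_{i=1}^\alpha\bigl(\ell^{2i-1}\cdot\ell-\ell^{2i}\cdot1\bigr)=0.$$
Hence $L(1,g)=0$. ∎

We next show that $\Sigma_\varepsilon(q)$ contains long runs of odd integers. The argument adds one prime at a time, as in the theory of practical and $\varphi$-practical numbers; compare [13].

Call a set of integers *$(X,t)$-full* if, for some odd $r$, it contains every integer in $[-X,X]$ that is congruent modulo $24$ to one of
$$r,\ r+2,\ \dots,\ r+2(t-1).$$
For $t\ge12$ this means that it contains every odd integer in $[-X,X]$.

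**Lemma 7.** *The set $\Sigma_\varepsilon(105^2)$ is $(200,2)$-full for every $\varepsilon$. It is $(200,12)$-full if $\varepsilon(3)=\varepsilon(5)=1$.*

*Proof.* Put $a=3-\varepsilon(3)$, $b=5-\varepsilon(5)$ and $c=7-\varepsilon(7)$. The $27$ weights $\varphi_\varepsilon(d)$ are the products of one entry from each of
$$(1,a,3a),\qquad(1,b,5b),\qquad(1,c,7c).$$
Give the sign $+$ to the largest weight $105abc$ and to a collection of other weights with sum $T$. Give the sign $-$ to the rest. The signed sum is $2T-\Gamma$, where
$$\Gamma=(1+4a)(1+6b)(1+8c)-210abc.$$

Each row of the following table lists weights belonging to distinct divisors $d\ne1,105^2$.

| $(a,b,c)$ | $\Gamma$ | weights | total |
|---|---|---|---|
| $(2,4,6)$ | 945 | 2, 4, 8, 12, 24, 48, 84, 168, 336 | 686 |
| $(2,4,8)$ | 1185 | 2, 4, 8, 16, 32, 64, 120, 224, 448 | 918 |
| $(2,6,6)$ | 1197 | 6, 6, 12, 30, 60, 84, 180, 360 | 738 |
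| $(2,6,8)$ | 1485 | 6, 6, 12, 30, 60, 96, 180, 336, 480 | 1206 |
| $(4,4,6)$ | 665 | 12, 24, 48, 96, 168, 288 | 636 |
| $(4,4,8)$ | 745 | 4, 8, 16, 32, 56, 96, 160, 240 | 612 |
| $(4,6,6)$ | 581 | 12, 24, 36, 72, 144, 252 | 540 |
| $(4,6,8)$ | 565 | 12, 24, 48, 96, 192, 360 | 732 |

Let $g$ be the first weight in a row. Every weight in the row is a multiple of $g$, and is at most $g$ plus the sum of its predecessors. By induction, the subset sums of the row include every multiple of $g$ from $0$ to the total. In every row, $\Gamma>200$ and the total exceeds $(\Gamma+200)/2$.

We may also include or omit the weight $1$. So $2T-\Gamma$ takes every value in $[-200,200]$ that is congruent to $-\Gamma$ or $2-\Gamma$ modulo $2g$. Since $g\mid12$, and $g=2$ in the first two rows, the lemma follows. ∎

**Lemma 8.** *Let $p>7$ be a prime not dividing $q$, and let $\alpha\ge1$. Suppose that $\Sigma_\varepsilon(q)$ is $(X,t)$-full, where $t\ge2$ and $X\ge12(p+2)$. Put $X'=Xp^{2\alpha}(1-3/p)$.*

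*Then $\Sigma_\varepsilon(qp^{2\alpha})$ is $(X',t)$-full for either value of $\varepsilon(p)$. If $p\equiv1\pmod{24}$ and $\varepsilon(p)=-1$, it is $(X',5t-4)$-full.*

*Proof.* Put $h=2\alpha$ and $w_i=\varphi_\varepsilon(p^i)$ for $0\le i\le h$. Then $w_0=1$, each ratio $w_{i+1}/w_i$ is an integer in $[p-1,p+1]$, and
$$\Sigma_\varepsilon(qp^h)=\Bigl\{\sum_{i=0}^hA_iw_i:\ A_i\in\Sigma_\varepsilon(q)\Bigr\}.$$

Choose $r_0,\dots,r_h\in[-12,12]$, each in one of the $t$ given classes. Let $A$ be any integer with $|A|\le X'$ and $A\equiv\sum r_iw_i\pmod{24}$. Successive division with least absolute remainder gives integers $b_i$ such that
$$\frac{A-\sum r_iw_i}{24}=\sum_{i=0}^hb_iw_i,\qquad|b_i|\le\frac{p+1}2\quad(i<h).$$
Put $A_i=r_i+24b_i$, so that $A=\sum A_iw_i$. For $i<h$ we have $|A_i|\le12(p+2)\le X$.

For the last coefficient, note that $\sum_{i<h}w_i\le w_h/(p-2)$ and
$$(X-24)\,w_h\ge X(1-2/p)\,p^h(1-1/p)\ge X'.$$
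Therefore
$$|A_h|\le\frac{X'}{w_h}+\frac{12(p+2)}{p-2}\le X.$$
So every $A_i$ lies in $\Sigma_\varepsilon(q)$, and $A\in\Sigma_\varepsilon(qp^h)$.

It remains to see which classes $\sum r_iw_i$ occur. They are odd, because $w_i$ is even for $i\ge1$. Varying $r_0$ gives $t$ consecutive odd classes.

If $p\equiv1\pmod{24}$ and $\varepsilon(p)=-1$, then $w_1\equiv w_2\equiv2\pmod{24}$. For $0\le j_0,j_1,j_2<t$, the sum $j_0+2j_1+2j_2$ takes every value from $0$ to $5(t-1)$. So varying $r_0,r_1,r_2$ gives a run of $5t-4$ consecutive odd classes. ∎

For $n$ coprime to $210$, define
$$X(n)=200\,n^2\prod_{p\mid n}\Bigl(1-\frac3p\Bigr).$$

**Proposition 9.** *Let $p_1,\dots,p_k$ be distinct primes greater than $7$, and let $\alpha_1,\dots,\alpha_k\ge1$. Put $n_0=1$ and $n_j=p_1^{\alpha_1}\cdots p_j^{\alpha_j}$. Suppose that for each $1\le j\le k$:*

*(i) $12(p_j+2)\le X(n_{j-1})$;*

*(ii) either $3$ and $5$ are both quadratic residues modulo $p_j$, or at least two of $p_1,\dots,p_{j-1}$ are congruent to $1$ modulo $24$ and are non-residues modulo $p_j$.*

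*Then $(105\,n_k)^2$ is exceptional.*

*Proof.* We show by induction on $j$ that $(105n_j)^2$ is exceptional. The case $j=0$ is Proposition 4.

For $j\ge1$, let $\varepsilon(p)=\chi_{p_j}(p)$ for $p\mid105n_{j-1}$. Start from Lemma 7 and apply Lemma 8 to $p_1,\dots,p_{j-1}$ in turn, as (i) permits. This shows that $\Sigma_\varepsilon((105n_{j-1})^2)$ is $(X(n_{j-1}),t)$-full with $t\ge12$. Indeed, under the first alternative of (ii) we start with $t=12$. Under the second, $t$ increases from $2$ to $6$ and then to $26$.

By (i), this set contains $1$ and $p_j$. Now apply Lemma 6. ∎

For example, $3$ and $5$ are residues modulo $11$, and $12\cdot13\le200$. So $(105\cdot11^\alpha)^2$ is exceptional for every $\alpha\ge0$.

## 5. Proof of Theorem 3

Let $\Omega(n)$ count the prime factors of $n$ with multiplicity. We use the standard estimate
$$\sum_{n\le N}(3/2)^{\Omega(n)}\ll N(\log N)^{1/2};$$
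see [5] or [8]. Since $4\log(3/2)>3/2$, it gives
$$\#\{n\le N:\ \Omega(n)>4\log\log N\}\ll N/\log N.\tag{5}$$

### 5.1 The upper bound

Let $N=\sqrt x$. By Theorem 2(a), an exceptional $q\le x$ equals $n^2$ for some odd $n\le N$. Write $n=p_1^{\alpha_1}\cdots p_k^{\alpha_k}$ with $p_1<\dots<p_k$, and put $n_j=p_1^{\alpha_1}\cdots p_j^{\alpha_j}$.

For $0\le j<k$, take $q_0=n_j^2$ in Theorem 2(b). We have
$$\frac{q_1}{\varphi(q_1)}\le\prod_{i=0}^{k-1}\frac{p_{j+1}+i}{p_{j+1}+i-1}=1+\frac k{p_{j+1}-1}.$$
Since $p_i\ge2i+1$, we also have
$$\prod_{i\le j}\frac{p_i+1}{p_i-1}\le\prod_{i\le j}\frac{i+1}i=j+1\le k.$$
So Theorem 2(b) gives
$$p_{j+1}\le(kn_j)^2+1\qquad(0\le j<k).$$

Let $2^a$ be the least power of $2$ that is at least $4\log\log N$. If $k\le4\log\log N$, these inequalities show that $2^an\in\mathcal B$. By (5) and (W),
$$E(x)\le B(8N\log\log N)+O\Bigl(\frac N{\log N}\Bigr)\ll\frac{\sqrt x\,\log\log x}{(\log x)^\lambda}.$$

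### 5.2 The lower bound

We turn elements of $\mathcal B$ into integers satisfying Proposition 9, by replacing their prime factors with slightly larger primes that satisfy (ii). Fix $0<\eta<1$. Implied constants may depend on $\eta$.

*Replacing primes.* Choose $r$ so large that $\delta=1-(r+1)2^{-r}$ exceeds $1/(1+\eta)$. Fix primes $\ell_1<\dots<\ell_r$ congruent to $1$ modulo $120$. By quadratic reciprocity, $3$ and $5$ are residues modulo each $\ell_i$.

Let $\mathcal G$ be the set of primes greater than $\ell_r$ modulo which at least two of the $\ell_i$ are non-residues. By quadratic reciprocity and the prime number theorem for arithmetic progressions, $\mathcal G$ has relative density $\delta$ among the primes.

Let $\tau$ send the $i$-th prime to the $i$-th element of $\mathcal G$. Then $\tau(p)\ge p$ and $\tau(p)\sim p/\delta$. So there is a constant $y$ such that
$$p\le\tau(p)\le(1+\eta)\,p\qquad(p>y).$$
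Extend $\tau$ to a completely multiplicative function. It is injective.

*Selecting elements of $\mathcal B$.* Let $N$ be large. Write each $m\in\mathcal B\cap[1,N]$ as $m=uv$, where all prime factors of $u$ are at most $y$ and all prime factors of $v$ exceed $y$.

The number of $m\le N$ with $u>(\log N)^2$ is at most
$$\sum_{u>(\log N)^2}\frac Nu\le\frac N{\log N}\prod_{p\le y}\bigl(1-p^{-1/2}\bigr)^{-1}\ll\frac N{\log N},$$
where $u$ runs over integers with no prime factor above $y$. Discard these $m$, and also those with $\Omega(m)>4\log\log N$. By (5) and (W), there remain $\gg N(\log N)^{-\lambda}$ elements.

Among them, $u$ takes only $O((\log\log N)^{\pi(y)})$ values. So some single value of $u$ occurs with at least $N(\log N)^{-\lambda-\eta}$ different values of $v$. Fix this $u$.

*The construction.* Let $11^\alpha$ be the least power of $11$ exceeding $u(\log N)^\eta$. For each of the selected $v$, put
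$$n=11^\alpha\,\ell_1\cdots\ell_r\,\tau(v).$$
These integers are distinct, and
$$n\ll N(\log N)^\eta(1+\eta)^{4\log\log N}\le N(\log N)^{5\eta}.\tag{6}$$

We apply Proposition 9 to $n$, taking its primes in increasing order. Condition (ii) holds by its first alternative for $11,\ell_1,\dots,\ell_r$, and by its second for the primes in $\mathcal G$.

Condition (i) holds for the prime $11$. For the other primes, note that every divisor $n'$ of $n$ satisfies
$$X(n')\gg n'^{\,2}\Bigl(\frac{\varphi(n')}{n'}\Bigr)^3\gg\frac{n'^{\,2}}{(\log\log N)^3}.$$
Since $11^\alpha>(\log N)^\eta$, this gives (i) for the fixed primes $\ell_i$ once $N$ is large.

Now let $p\mid v$, and let $v'$ be the part of $v$ composed of primes less than $p$. Since $uv\in\mathcal B$,
$$\tau(p)\le2p\le2\bigl((uv')^2+1\bigr)\le4(uv')^2.$$
The part $n'$ of $n$ composed of primes less than $\tau(p)$ is at least $uv'(\log N)^\eta$. Hence
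$$X(n')\gg(uv')^2\,\frac{(\log N)^{2\eta}}{(\log\log N)^3}.$$
For large $N$ this exceeds $12(\tau(p)+2)$, uniformly in $v$ and $p$. So (i) holds throughout, and every $(105n)^2$ is exceptional.

Finally take $N=\sqrt x\,(\log x)^{-6\eta}$. By (6), all these periods are at most $x$ when $x$ is large. Therefore
$$E(x)\ge N(\log N)^{-\lambda-\eta}\ge\sqrt x\,(\log x)^{-\lambda-7\eta}.$$
Since $\eta$ was arbitrary, this and §5.1 prove Theorem 3. ∎
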